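\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of hybrid subconvexity on $GL(3)$]
{A short proof of hybrid subconvexity for quadratic twists of self-dual $L$-functions on $GL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

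\begin{abstract}
Fix a self-dual Hecke--Maass cusp form $\phi$ for $SL(3,\bbZ)$. For the Legendre symbol $\chi$ modulo an odd prime $q$, and a Maass newform $u_j$ of level dividing $q$, we give a short proof of the bounds
\[
 L(1/2,\phi\times u_j\times\chi)\ll q^{5/4+\ve}(1+|t_j|)^{4/3+\ve},\qquad
 L(1/2+it,\phi\times\chi)\ll q^{5/8+\ve}(1+|t|)^{2/3+\ve}.
\]
They contain the hybrid subconvexity theorem of B.~Huang. We use only the opposite-sign Kuznetsov formula, with a test function whose transforms are products of gamma functions, and we apply the Voronoi formula once. The argument is the same for all relative sizes of $q$ and $t$, and it needs no stationary phase.
\end{abstract}

\keywords{Hybrid subconvexity, $GL(3)$, quadratic twists, Kuznetsov formula, spectral reciprocity}
\subjclass{11F66, 11F67, 11M41}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

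When the central values in a family of $L$-functions are nonnegative, an upper bound for their sum bounds each of them. Conrey--Iwaniec~\cite{CI} obtained in this way the Weyl exponent for quadratic twists on $GL(1)$ and $GL(2)$, and Young~\cite{Young} made their result hybrid. For self-dual forms on $GL(3)$, the method was developed by Li~\cite{Li} in the $t$-aspect and by Blomer~\cite{Blomer} in the $q$-aspect. Li's exponent was lowered by McKee--Sun--Ye~\cite{MSY} and by Lin--Nunes--Qi~\cite{LNQ}. The first hybrid bounds on $GL(3)$ are due to Huang~\cite{Huang}. They were strengthened, and extended to all primitive characters, by Ganguly--Humphries--Lin--Nunes~\cite{GHLN}. For forms that need not be self-dual, see Munshi~\cite{Munshi} and Lin~\cite{Lin}.

Our purpose is to give a simple proof of Huang's theorem. Let $q$ be an odd prime and $\chi$ the Legendre symbol modulo $q$. Fix a self-dual Hecke--Maass cusp form $\phi$ for $SL(3,\bbZ)$, with Hecke eigenvalues $A(m,n)$. Let $u_j$ run over the Hecke--Maass newforms for $\Gamma_0(1)$ and $\Gamma_0(q)$, with Hecke eigenvalues $\lambda_j(n)$ and spectral parameters $t_j$. We study the entire functions given, for large $\Re s$, by
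\begin{equation}\label{eq:Ldef}
 L(s,\phi\times\chi)=\sum_{n\ge1}\frac{A(1,n)\chi(n)}{n^s},\qquad
 L(s,\phi\times u_j\times\chi)=\sum_{m,n\ge1}\frac{A(m,n)\lambda_j(n)\chi(m^2n)}{(m^2n)^s}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $u_j$, every real $t$ and every $\ve>0$,
\[
 L(1/2,\phi\times u_j\times\chi)\ll_{\phi,\ve} q^{5/4+\ve}(1+|t_j|)^{4/3+\ve}
\]
and
\[
 L(1/2+it,\phi\times\chi)\ll_{\phi,\ve} q^{5/8+\ve}(1+|t|)^{2/3+\ve}.
\]
In particular, these values are $\ll_{\phi,\ve}(q(1+|t_j|))^{3/2-\theta+\ve}$ and $\ll_{\phi,\ve}(q(1+|t|))^{3/4-\theta/2+\ve}$ respectively, with $\theta=1/6$.
\end{theorem}

\begin{remark}
The main theorem of~\cite{Huang} is the last assertion with $\theta=(35-\sqrt{1057})/56=0.0444\ldots$. Theorems~1.2 and~1.3 of that paper also follow. The second series in \eqref{eq:Ldef} is written there without $\chi(m^2)$, which multiplies the central value by $\sum_{k\ge0}A(q^k,1)q^{-k}=1+O_\phi(q^{-1/2})$ and has no effect on the bounds.
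\end{remark}

\begin{remark}
What is new here is the proof: the exponents $4/3$ and $2/3$ are known to hold with $6/5$ and $3/5$ in their place~\cite{GHLN}. The argument of~\cite{Huang} combines two separate treatments of a first moment. One of them uses the Voronoi formula twice, together with a stationary phase expansion of high order. The argument of~\cite{GHLN} involves both Maass and holomorphic forms, a character sum with four auxiliary parameters, and stationary phase in several variables. We need none of this. Besides the basic theory of automorphic forms and their $L$-functions, we quote the Kuznetsov and Voronoi formulas, Lapid's positivity theorem, Gallagher's large sieve, and one character sum bound from~\cite{CI}. All five are also used in~\cite{Huang} and~\cite{GHLN}.
\end{remark}

We now describe the argument and its sources. As in~\cite{Li,Blomer,Huang}, we bound a first moment over the spectrum of $\Gamma_0(q)$ near $t_j=T$. Four observations shorten the work.
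\begin{enumerate}
\item The central values of odd forms vanish, so the opposite-sign Kuznetsov formula alone computes the moment. This removes the $J$-Bessel term, which is the reason for the second half of~\cite{Huang}. The device is known at level one; see Motohashi~\cite{Motohashi} and Humphries--Khan~\cite{HK}. Following~\cite{HK,GHLN}, we reach the central point by analytic continuation.
\item We take the weight on the Kloosterman sums to be a multiple of $x^{2U}K_{2iV}(x)$, where $U=T^{2/3}$ and $U^2+V^2=T^2$. Two classical integrals give its Mellin transform and its spectral transform exactly. The latter is visibly positive, and the large exponent $U$ concentrates it in a window of length about $T^{1/3}$. A test function in the same spirit, $x^{-b}J_a(x)$, appears in Blomer--Harcos--Michel~\cite{BHM}.
\item At level one, Lin--Nunes--Qi~\cite{LNQ} avoid opening the Kloosterman sums by reading the Voronoi formula backwards, a special case of the balanced formula of Miller--Zhou~\cite{MZ}. An elementary identity (Lemma~\ref{lem:kloosterman}) lets us do the same in the presence of $\chi$.
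\item An $L^2$ bound for the weight in the dual moment is enough. It follows from Plancherel's theorem and the product rule.
\end{enumerate}
On the way we prove an exact formula for the moment (Proposition~\ref{prop:exact}). Formulas of this type go back to Motohashi~\cite{Motohashi}. For cusp forms on $GL(3)$ they have been given by Kwan~\cite{Kwan}, in~\cite{HK,GHLN}, and over number fields by Wu and by Yang (see~\cite{Yang}). We do not use those results.

The quoted formulas are collected in \S\ref{sec:prelim}. In \S\ref{sec:setup} we choose the test function and state the moment bound. We transform the moment in \S\ref{sec:voronoi} and \S\ref{sec:separation}, estimate it in \S\ref{sec:sieve}, and deduce Theorem~\ref{thm:main} in \S\ref{sec:completion}.

We write $e(x)=e^{2\pi ix}$, $S(a,b;c)$ for the Kloosterman sum, and $\tau(\psi)$ for the Gauss sum. The small number $\ve>0$ may change from line to line. Implied constants may depend on $\phi$ and $\ve$. They are independent of $q$ and $T$ unless a subscript indicates otherwise.

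\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphic forms and $L$-functions}

The facts on $GL(3)$ below can be found in~\cite{Goldfeld}. Since $\phi$ is self-dual, $A(m,n)=A(n,m)$ is real. Put $A(m,-n)=A(m,n)$ and $A(n)=A(1,n)$. The Rankin--Selberg bound is
\begin{equation}\label{eq:RS}
 \sum_{m^2n\le x}|A(m,n)|^2\ll x,\qquad\text{so in particular}\quad A(q)\ll q^{1/2}.
\end{equation}
With $P(Y)=1-A(q)Y+A(q)Y^2-Y^3$, the Euler product and the Hecke relations give
\begin{equation}\label{eq:Hecke}
 \sum_{n\ge1,\ q\nmid n}\frac{A(n)}{n^s}=P(q^{-s})L(s,\phi),\qquad
 \sum_{n\ge1}\frac{A(q,n)}{n^s}=(A(q)-q^{-s})L(s,\phi).
\end{equation}
The archimedean parameters of $\phi$ are $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,0,-\alpha)$, with $|\Re\alpha|<1/2$. For $\delta\in\{0,1\}$ set
\[
 \gamma_\delta(s)=(-i)^\delta\prod_{k=1}^3\frac{\Gamma_\bbR(s+\delta-\alpha_k)}{\Gamma_\bbR(1-s+\delta+\alpha_k)},
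 \qquad \Gamma_\bbR(s)=\pi^{-s/2}\Gamma(s/2).
\]
This function is holomorphic for $\Re s>|\Re\alpha|$. In that half-plane, locally uniformly in $\sigma$,
\begin{equation}\label{eq:gamma}
 \gamma_\delta(\sigma+it)\ll(1+|t|)^{3\sigma-3/2}.
\end{equation}
The completed $L$-function of $\phi$ is entire, is invariant under $s\mapsto1-s$, and contains the factor $\Gamma_\bbR(s)$. Hence
\begin{equation}\label{eq:FE}
 \gamma_0(s)L(s,\phi)=L(1-s,\phi),\qquad L(0,\phi)=0.
\end{equation}

By Selberg's bound, every $t_j$ lies in $\mathcal T=\bbR\cup i[-1/4,1/4]$. Let $\epsilon_j=1$ if $u_j$ is even, and $\epsilon_j=-1$ if $u_j$ is odd.

\begin{lemma}\label{lem:positive}
For every $u_j$ we have $\epsilon_jL(1/2,\phi\times u_j\times\chi)=L(1/2,\phi\times u_j\times\chi)\ge0$.
\end{lemma}

\begin{proof}
Lapid~\cite{Lapid} proved that $L(1/2,\pi\times\pi')\ge0$ for cuspidal $\pi$ of orthogonal type and cuspidal $\pi'$ of symplectic type. This applies to $\phi$ and $u_j\times\chi$, as the latter has trivial central character.

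The local root numbers of $u_j\times\chi$ are $\epsilon_j\chi(-1)$ at infinity, $\tau(\chi)^2/q=\chi(-1)$ at $q$ (for either level), and $1$ elsewhere. Their product is $\epsilon_j$. Since $\phi$ is unramified at every place and has trivial central character, the local root numbers of $\phi\times u_j\times\chi$ are the cubes of these. So the central value is zero when $\epsilon_j=-1$.
\end{proof}

\subsection{The opposite-sign Kuznetsov formula}

Write $\eta_t(n)=\sum_{ad=n}(a/d)^{it}$. The next lemma is the formula of~\cite[\S16.4]{IK} for Kloosterman sums with arguments of opposite sign, with each newform grouped together with its oldforms.

\begin{lemma}\label{lem:kuznetsov}
Let $f(y)=\varphi(4\pi\sqrt y)$, where $\varphi$ is smooth on $(0,\infty)$ and $\varphi^{(k)}(x)\ll_\varphi\min(x,x^{-3})$ for $0\le k\le3$. Put
\begin{equation}\label{eq:hdef}
 h(t)=\cosh(\pi t)\int_0^\infty K_{2it}(4\pi\sqrt y)f(y)\frac{dy}{y}.
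\end{equation}
Then, for $n\ge1$ coprime to $q$,
\[
 \sum_j\epsilon_j\omega_jh(t_j)\lambda_j(n)+\int_\bbR\omega(t)h(t)\eta_t(n)\,dt
 =\sum_{q\mid c}\frac{S(1,-n;c)}{c}f\Big(\frac{n}{c^2}\Big).
\]
\end{lemma}

Here $\omega_j>0$ and $\omega(t)\ge0$ are the usual harmonic weights, up to positive absolute constants. They satisfy $\sum_{|t_j|\le x}\omega_j\ll_q x^2$ for $x\ge1$, and
\begin{equation}\label{eq:weights}
 \omega_j\gg q^{-1}(q(1+|t_j|))^{-\ve},\qquad \omega(t)\asymp q^{-1}|\zeta(1+2it)|^{-2}.
\end{equation}
The first bound is~\cite[Theorem 2]{Iwaniec}. The second is read off from the Fourier expansions of the two Eisenstein series; see~\cite[\S3]{CI}.

\subsection{The Voronoi formula}

For $f$ on $(0,\infty)$ and $F$ on $\bbR\setminus\{0\}$, we use the Mellin transforms
\[
 \wt f(s)=\int_0^\infty f(y)y^{s-1}dy,\qquad
 \wt F(s,\delta)=\int_\bbR F(y)\sgn(y)^\delta|y|^{s-1}dy\quad(\delta=0,1).
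\]
For integers $a$ and $r\ge1$, define
\[
 \cS(f;a,r)=\sum_{mc=r}\frac1c\sum_{n\ge1}A(m,n)S(a,-n;c)f\Big(\frac n{c^2}\Big).
\]

\begin{lemma}\label{lem:voronoi}
Let $f$ be smooth, and suppose that $\wt f(s)$ converges absolutely and decays rapidly in the strip $-1\le\Re s\le2$. Put
\begin{equation}\label{eq:Fdef}
 F(y)=\frac1{4\pi i}\sum_{\delta=0,1}\sgn(y)^\delta\int_{(2)}\gamma_\delta(s)\wt f(1-s)|y|^{-s}ds.
\end{equation}
If $\ell=(a,r)$, $a=\ell a_0$ and $r=\ell r_0$, then
\[
 \cS(f;a,r)=\ell\sum_{n\ne0}A(\ell,n)\,e\Big(\frac{n\overline{a_0}}{r_0}\Big)F\Big(\frac{\ell n}{r_0}\Big).
\]
\end{lemma}

\begin{proof}
For $\Re s>1$, let $D(s)$ be the sum $\cS(f;a,r)$ with $y^{-s}$ in place of $f(y)$. We use the Voronoi formula of Miller--Schmid~\cite{MS} in the Dirichlet series form of~\cite[\S4]{BK}, separated into its even and odd parts. It states that $D$ is entire, has polynomial growth in vertical strips, and satisfies
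\[
 D(1-s)=\frac\ell2\sum_{\delta=0,1}\gamma_\delta(s)\sum_{n\ne0}\sgn(n)^\delta A(\ell,n)\,
 e\Big(\frac{n\overline{a_0}}{r_0}\Big)\Big|\frac{\ell n}{r_0}\Big|^{-s}\qquad(\Re s>1).
\]
By Mellin inversion, $\cS(f;a,r)=\frac1{2\pi i}\int_{(-1)}\wt f(1-s)D(1-s)\,ds$. Move the contour to $\Re s=2$ and insert the series above. (Compare the reversed formula in~\cite[\S2.3]{LNQ}.)
\end{proof}

\section{Initial setup of Theorem \ref{thm:main}}\label{sec:setup}

Let $T\ge T_0$, where $T_0$ is a sufficiently large absolute constant. We assume no relation between $T$ and $q$. Put
\[
 U=T^{2/3},\qquad V=\sqrt{T^2-U^2},\qquad \kappa=U+iV,
\]
so that $|\kappa|=T$ and $U^3=T^2$. From now on,
\[
 f(y)=2|\Gamma(\kappa)|^{-2}(4\pi^2y)^UK_{2iV}(4\pi\sqrt y).
\]
This function is admissible in Lemma~\ref{lem:kuznetsov}, and we define $h$ by \eqref{eq:hdef}. The classical integrals~\cite[6.561.16, 6.576.4]{GR}
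\[
 \int_0^\infty K_{2\mu}(x)x^{2s}\frac{dx}x=2^{2s-2}\prod_\pm\Gamma(s\pm\mu),\qquad
 \int_0^\infty K_{2\mu}(x)K_{2\nu}(x)x^{2s}\frac{dx}x=\frac{2^{2s-3}}{\Gamma(2s)}\prod_{\pm,\pm}\Gamma(s\pm\mu\pm\nu)
\]
give, for $\Re s>-U$ and $t\in\mathcal T$,
\begin{equation}\label{eq:transforms}
 \wt f(s)=(2\pi)^{-2s}\frac{\Gamma(\kappa+s)\Gamma(\bar\kappa+s)}{|\Gamma(\kappa)|^2},\qquad
 h(t)=\frac{\cosh(\pi t)}{2\Gamma(2U)}\left|\frac{\Gamma(\kappa+it)\Gamma(\kappa-it)}{\Gamma(\kappa)}\right|^2.
\end{equation}
Thus $h$ is even, continuous and strictly positive on $\mathcal T$, and $h(t)\ll_Te^{-|t|}$.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[(i)] For real $t$ with $|t-T|\le1$, we have $h(t)\asymp T^{-1/3}$.
\item[(ii)] For $|\sigma|\le20$ and real $t$, we have $\wt f(\sigma+it)\ll T^{2\sigma}e^{-|t|/(4U)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniformly for $\Re z\ge1$, Stirling's formula gives
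\begin{gather*}
 \log|\Gamma(z)|=(\Re z-\tfrac12)\log|z|-\Im z\,\arg z-\Re z+O(1),\\
 (\log\Gamma)'(z)=\log z+O(1),\qquad(\log\Gamma)''(z)=z^{-1}+O(|z|^{-2}).
\end{gather*}

(i) Write $\kappa=Te^{i\beta}$ with $0<\beta<\pi/2$. The numbers $\kappa\pm iT$ have real part $U$ and arguments $\beta/2\pm\pi/4$, and their product is $\kappa^2+|\kappa|^2=2U\kappa$. Therefore
\[
 |\Gamma(\kappa+iT)\Gamma(\kappa-iT)|\asymp(2UT)^{U-1/2}e^{-\beta V-\pi T/2-2U}.
\]
Also $|\Gamma(\kappa)|\asymp T^{U-1/2}e^{-\beta V-U}$ and $\Gamma(2U)\asymp(2U)^{2U-1/2}e^{-2U}$. Hence $h(T)\asymp U^{-1/2}=T^{-1/3}$. The claim follows, because for real $t$
\[
 (\log h)'(t)=\pi\tanh(\pi t)-2\arg(\kappa+it)+2\arg(\kappa-it)+O(1)\ll1.
\]

(ii) Put $z=\kappa+\sigma$ and $p(t)=\log|\Gamma(z+it)\Gamma(z-it)|$. Since $|\Gamma(z)/\Gamma(\kappa)|\asymp T^\sigma$, we have $|\wt f(\sigma+it)|\asymp T^{2\sigma}e^{p(t)-p(0)}$. The function $p$ is even, and
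\[
 p''(t)=-\sum_\pm\frac{U+O(1)}{|z\pm it|^2}.
\]
As $T_0$ is large, $p''$ is negative everywhere, and $p''(t)\le-U/(4T^2)=-1/(4U^2)$ for $|t|\le U$. So $p'(t)\le0$ for $t\ge0$, and $p'(t)\le-1/(4U)$ for $t\ge U$. This gives $p(t)-p(0)\le1/4-|t|/(4U)$.
\end{proof}

We introduce the moment
\[
 \cM(w)=\sum_j\epsilon_j\omega_jh(t_j)L(w,\phi\times u_j\times\chi)
 +\int_\bbR\omega(t)h(t)L(w+it,\phi\times\chi)L(w-it,\phi\times\chi)\,dt.
\]
The $L$-functions here are entire and, locally uniformly in $w$, polynomially bounded in $t_j$ and $t$. So $\cM$ is entire. At $w=1/2$ every term is nonnegative, by Lemma~\ref{lem:positive} and because $L(s,\phi\times\chi)$ has real coefficients. Theorem~\ref{thm:main} will be deduced from the following estimate.

\begin{proposition}\label{prop:moment}
For all $T\ge T_0$ we have $\cM(1/2)\ll q^{1/4}T(qT)^\ve$.
\end{proposition}

To begin the proof, let $2<\Re w<3$. The product of $L$-functions in the integral equals the second series in \eqref{eq:Ldef}, with $\eta_t$ in place of $\lambda_j$. We insert the Dirichlet series and apply Lemma~\ref{lem:kuznetsov}, obtaining
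\[
 \cM(w)=\sum_{m,n\ge1}\frac{A(m,n)\chi(m^2n)}{(m^2n)^w}\sum_{q\mid c}\frac{S(1,-n;c)}{c}f\Big(\frac n{c^2}\Big).
\]
Everything converges absolutely, by \eqref{eq:RS} and the trivial bounds $\lambda_j(n)\ll n^{1/2+\ve}$, $|S(1,-n;c)|\le c$ and $f(y)\ll_T\min(1,y)$. Now put $r=mc$ and $f_w(y)=y^{-w}f(y)$. Only $m$ coprime to $q$ contribute, and for these the conditions $q\mid c$ and $q\mid r$ agree. Thus
\begin{equation}\label{eq:M=R}
 \cM(w)=\sum_{q\mid r}\frac{\cR(r)}{r^{2w}},\qquad
 \cR(r)=\sum_{mc=r}\frac1c\sum_{n\ge1}A(m,n)\chi(m^2n)S(1,-n;c)f_w\Big(\frac n{c^2}\Big).
\end{equation}

\section{Applying the Voronoi formula}\label{sec:voronoi}

Without the factor $\chi(m^2n)$, the sum $\cR(r)$ would be $\cS(f_w;1,r)$. We remove this factor by means of
\[
 E(a)=\sum_{u\bmod q}\chi\big(u(u+1)(au+1)\big).
\]
Directly from the definition,
\begin{equation}\label{eq:Evalues}
 E(0)=-1,\qquad E(1)=-\chi(-1),\qquad\sum_{a\bmod q}E(a)=0.
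\end{equation}

\begin{lemma}\label{lem:kloosterman}
Let $q\mid r$ and $mc=r$, and let $a$ run over the $q$ classes modulo $r$ with $a\equiv1\pmod{r/q}$. Then
\[
 \chi(m^2n)S(1,-n;c)=
 \begin{cases}
  \displaystyle\chi(-1)\Big(S(1,-n;c)-\frac1q\sum_aS(a,-n;c)\Big)&\text{if }q^2\mid r,\\[12pt]
  \displaystyle\frac1q\sum_aE(a)S(a,-n;c)+\one_{q\nmid m}\,S(\bar q^{\,2},-n;c/q)&\text{if }q^2\nmid r.
 \end{cases}
\]
\end{lemma}

\begin{proof}
If $q\mid m$, then every $a$ is $1$ modulo $c$, and both sides vanish, by \eqref{eq:Evalues} in the second case. So assume $q\nmid m$.

Let $q^2\mid r$, so that $q^2\mid c$. For $a=1+kr/q$ and $(d,c)=1$ we have $e(ad/c)=e(d/c)e(kmd/q)$. Summing over $k\bmod q$ shows that $\sum_aS(a,-n;c)=0$. Next, in $S(1,-n;c)=\sum_de((d-n\bar d)/c)$, replace $d$ by $d(1+kc/q)$. This multiplies the summand by $e(k(d+n\bar d)/q)$. After averaging over $k$, only those $d$ with $d^2\equiv-n\pmod q$ remain. So $S(1,-n;c)=0$ unless $\chi(-n)=1$, and the first case follows.

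Now let $c=qc'$ with $q\nmid c'$. Then $a$ runs over all classes modulo $q$, and twisted multiplicativity gives
\[
 S(a,-n;c)=S(a,x;q)\,S(\bar q^{\,2},-n;c'),\qquad x\equiv-n\,\overline{c'}^{\,2}\pmod q.
\]
It therefore suffices to prove that, for all $x$ modulo $q$,
\begin{equation}\label{eq:local}
 \sum_{a\bmod q}E(a)S(a,x;q)=q\chi(-x)S(1,x;q)-q.
\end{equation}
Let $d\not\equiv0$. Summing first over $a$, and then putting $y=-d\bar u$, we find
\[
 \sum_{a\bmod q}E(a)e\Big(\frac{ad}q\Big)
 =\tau(\chi)\sum_{u\not\equiv0}\chi(d(u+1))e\Big(\frac{-d\bar u}q\Big)
 =\tau(\chi)\sum_{y\not\equiv0}\chi(\bar d-\bar y)e\Big(\frac yq\Big).
\]
Multiply by $e(x\bar d/q)$ and sum over $d\not\equiv0$. The left side of \eqref{eq:local} becomes
\[
 \tau(\chi)\sum_{y\not\equiv0}e\Big(\frac yq\Big)\Big(\tau(\chi)\chi(x)e\Big(\frac{x\bar y}q\Big)-\chi(-y)\Big)
 =\tau(\chi)^2\big(\chi(x)S(1,x;q)-\chi(-1)\big).
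\]
Since $\tau(\chi)^2=\chi(-1)q$, this proves \eqref{eq:local}.
\end{proof}

Let $F_w$ be the transform \eqref{eq:Fdef} of $f_w$, and put
\[
 G_w(y)=e(y)F_w(y),\qquad H(x)=\sum_{b\not\equiv0\bmod q}E(\bar b)\,e\Big(\frac{(b-1)x}q\Big).
\]

\begin{lemma}\label{lem:dual}
If $q^2\mid r$, then
\[
 \cR(r)=\chi(-1)\sum_{n\in\bbZ,\ q\nmid n}A(n)G_w\Big(\frac nr\Big).
\]
If $r=qr'$ with $q\nmid r'$, then
\[
 \cR(r)=\sum_{n\ne0}\left(A(n)\frac{H(n\overline{r'})}{q}G_w\Big(\frac nr\Big)
 -A(q,n)G_w\Big(\frac{q^2n}r\Big)+qA(n)G_w\Big(\frac{q^3n}r\Big)\right).
\]
\end{lemma}

\begin{proof}
We combine Lemmas~\ref{lem:kloosterman} and~\ref{lem:voronoi}. The latter applies to $f_w$ by Lemma~\ref{lem:test}(ii).

If $q^2\mid r$, then $a=1+kr/q$ has inverse $1-kr/q$ modulo $r$. So $A(n)G_w(n/r)$ appears with the coefficient $\chi(-1)\big(1-q^{-1}\sum_{k\bmod q}e(-kn/q)\big)=\chi(-1)\one_{q\nmid n}$.

If $r=qr'$ with $q\nmid r'$, then
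\[
 \cR(r)=\frac1q\sum_aE(a)\,\cS(f_w;a,r)+\frac1q\,\cS\big(f_w(\cdot/q^2);\bar q^{\,2},r'\big).
\]
For $q\nmid a$, the inverse $b$ of $a$ modulo $r$ is $1$ modulo $r'$, so $e(bn/r)=e(n/r)\,e((b-1)n\overline{r'}/q)$. These classes give the first term. For the class with $q\mid a$ we have $E(a)=-1$, $\ell=q$, $r_0=r'$ and $\overline{a_0}\equiv q\pmod{r'}$, which gives the second term. Finally, the transform of $f_w(y/q^2)$ is $q^2F_w(q^2y)$, which gives the third.
\end{proof}

From now on, $\psi$ runs over the primitive characters of conductor $1$ or $q$. We write $\psi=1$ for the trivial one, and define $\delta_\psi\in\{0,1\}$ by $\psi(-1)=(-1)^{\delta_\psi}$. For every integer $y$,
\[
 e\Big(\frac yq\Big)=1-\frac q{q-1}\one_{q\nmid y}+\frac1{q-1}\sum_{\psi\ne1}\tau(\bar\psi)\psi(y).
\]
Together with \eqref{eq:Evalues}, this gives
\begin{equation}\label{eq:Hexp}
 \frac{H(x)}q=\frac1q-\frac{1+\chi(-1)}{q-1}\one_{q\nmid x}+\sum_{\psi\ne1}\frac{\tau(\bar\psi)g(\psi)}{q(q-1)}\psi(x),
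\end{equation}
where, on writing $b=uv$,
\[
 g(\psi)=\sum_{b\not\equiv0}E(\bar b)\psi(b-1)=\sum_{u,v\bmod q}\chi\big(uv(u+1)(v+1)\big)\psi(uv-1).
\]
This is the character sum of Conrey--Iwaniec, who deduced from Deligne's theorem~\cite[Lemma 13.1]{CI} that
\begin{equation}\label{eq:CI}
 g(\psi)\ll q.
\end{equation}

\section{Analytic separation of variables}\label{sec:separation}

We shall separate $n$ from $r$ by Mellin inversion. Let $\Omega$ be the strip $3/8<\Re w<3$, and write $G=G_{1/2}$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(i)] For $w\in\Omega$ and $1/2\le\Re s\le2$,
\[
 \wt G_w(s,\delta)=\gamma_\delta(s)\wt f(1-s-w)+\wt R_w(s,\delta).
\]
Here $\wt R_w(s,\delta)$ is holomorphic in $(s,w)$ and $\ll_T(1+|s|)^{-10}$ in the larger region $w\in\Omega$, $-1/4\le\Re s\le2$.
\item[(ii)] For $\delta=0,1$,
\[
 \int_\bbR|\wt G(1/2+it,\delta)|^2\Big(1+\frac{|t|}U\Big)^4dt\ll U.
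\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\partial=y\,d/dy$. By \eqref{eq:gamma} and Lemma~\ref{lem:test}(ii), the contour defining $F_w$ may be moved to any line $\Re s=\sigma$ with $|\Re\alpha|<\sigma\le15$. Hence $\partial^kF_w(y)\ll_{T,k,\sigma}|y|^{-\sigma}$ for all $k\ge0$, and
\[
 \wt F_w(s,\delta)=\gamma_\delta(s)\wt f(1-s-w)\qquad(|\Re\alpha|<\Re s<15).
\]
The function $R_w(y)=(e(y)-1)F_w(y)$ therefore satisfies $\partial^kR_w(y)\ll_T\min(|y|^{1/2},|y|^{-5})$ for $k\le10$. Ten integrations by parts give the claim.

(ii) Write $F=F_{1/2}$, and let $s=1/2+l+it$ with $l\in\{0,1,2\}$. By \eqref{eq:gamma}, Lemma~\ref{lem:test}(ii) and the relation $T^2=U^3$,
\[
 \wt F(s,\delta)\ll(1+|t|)^{3l}\,T^{-2l}e^{-|t|/(4U)}=\Big(\frac{1+|t|}U\Big)^{3l}e^{-|t|/(4U)}\ll e^{-|t|/(5U)}.
\]
With norms taken in $L^2(\bbR,dy)$, Plancherel's theorem gives
\[
 \|y^l\partial^kF\|^2=\frac1{4\pi}\sum_\delta\int_\bbR|s^k\wt F(s,\delta)|^2dt\ll U^{2k+1}\qquad(0\le k,l\le2).
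\]
Now $|G|=|F|$, and by the product rule
\[
 |\partial^2G|\ll|\partial^2F|+|y\,\partial F|+|yF|+|y^2F|.
\]
So $\|G\|^2+U^{-4}\|\partial^2G\|^2\ll U$. A second application of Plancherel's theorem completes the proof.
\end{proof}

With $X=q^{s-2w}$ and $Y=q^{-s}$, define the entire functions
\begin{align*}
 c_\psi(s,w)&=\frac{\tau(\bar\psi)g(\psi)}{q(q-1)}X\qquad(\psi\ne1),\\
 c_1(s,w)&=X(1-X)\Big(\frac1q-\frac{1+\chi(-1)}{q-1}P(Y)-Y^2(A(q)-Y)+qY^3\Big)+\chi(-1)X^2P(Y).
\end{align*}

\begin{proposition}\label{prop:exact}
We have
\[
 \cM(1/2)=P(1/q)L(1,\phi)\wt f(1/2)
 +\frac1{2\pi i}\sum_\psi\int_{(1/2)}c_\psi(s,1/2)L(s,\phi\times\psi)L(1-s,\bar\psi)\wt G(s,\delta_\psi)\,ds.
\]
\end{proposition}

\begin{proof}
First let $2<\Re w<3$. If $b(-n)=(-1)^\delta b(n)$ and $\sum_{n\ge1}|b(n)|n^{-2}<\infty$, then for $x>0$
\[
 \sum_{n\ne0}b(n)G_w\Big(\frac nx\Big)=\frac1{2\pi i}\int_{(2)}\Big(\sum_{n\ge1}\frac{b(n)}{n^s}\Big)\wt G_w(s,\delta)x^sds.
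\]
We apply this to each term in Lemma~\ref{lem:dual}, using \eqref{eq:Hexp} and \eqref{eq:Hecke}, and substitute in \eqref{eq:M=R}. The sums over $r$ converge absolutely. They are
\[
 \sum_{q^2\mid r}r^{s-2w}=X^2\zeta(2w-s),\qquad
 \sum_{q\nmid r'}\bar\psi(r')(qr')^{s-2w}=
 \begin{cases}X(1-X)\zeta(2w-s)&\text{if }\psi=1,\\ XL(2w-s,\bar\psi)&\text{if }\psi\ne1.\end{cases}
\]
The result is
\[
 \cM(w)=\frac1{2\pi i}\sum_\psi\int_{(2)}c_\psi(s,w)L(s,\phi\times\psi)L(2w-s,\bar\psi)\wt G_w(s,\delta_\psi)\,ds.
\]

For $\psi\ne1$ we move the contour to $\Re s=1/2$, and for $\psi=1$ we move it to $\Re s=-1/4$. No pole is crossed, because by Lemma~\ref{lem:G}(i) and \eqref{eq:FE},
\begin{equation}\label{eq:LG}
 L(s,\phi)\wt G_w(s,0)=L(1-s,\phi)\wt f(1-s-w)+L(s,\phi)\wt R_w(s,0).
\end{equation}
Here and below, the convexity bound gives $L(s,\phi\times\psi)L(2w-s,\bar\psi)\ll_q|s|^4$ for large $|\Im s|$, locally uniformly in $w$. So Lemmas~\ref{lem:test}(ii) and~\ref{lem:G}(i) justify the shifts. On the line $\Re s=-1/4$ we have $\Re(2w-s)>1$ for all $w\in\Omega$. Hence all the shifted integrals are holomorphic on $\Omega$, and the identity persists at $w=1/2$.

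Having set $w=1/2$, we move the contour for $\psi=1$ to $\Re s=1/2$ as well. We cross only the pole of $\zeta(1-s)$ at $s=0$, which has residue $-1$. At that point \eqref{eq:LG} equals $L(1,\phi)\wt f(1/2)$, since $L(0,\phi)=0$. Moreover $P(1)=0$, so
\[
 c_1(0,1/2)=\frac1q\Big(1-\frac1q\Big)\Big(\frac1q-A(q)+1+q\Big)=P(1/q).\qedhere
\]
\end{proof}

\section{Applying the large sieve}\label{sec:sieve}

We need two standard mean value estimates.

\begin{lemma}\label{lem:means}
For $x\ge1$,
\[
 \sum_\psi\int_{-x}^x|L(1/2+it,\phi\times\psi)|^2dt\ll(qx)^{3/2+\ve},\qquad
 \max_{|t|\le x}\sum_\psi|L(1/2+it,\psi)|^2\ll qx^{1/2}(qx)^\ve.
\]
\end{lemma}

\begin{proof}
Let $L(s)=\sum b(n)\psi(n)n^{-s}$ be either $L$-function, of degree $d=3$ or $d=1$. The approximate functional equation~\cite[Theorem 5.3, Proposition 5.4]{IK} and Cauchy's inequality give, for $|t|\le x$,
\[
 |L(1/2+it)|^2\ll1+(qx)^\ve\int_\bbR\Big|\sum_{n\le N}\frac{b(n)\psi(n)}{n^{1/2+\ve+it+iv}}\Big|^2e^{-|v|}dv,
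 \qquad N=(qx)^{d/2+\ve}.
\]
In both cases $\sum_{n\le N}|b(n)|^2/n\ll N^\ve$, by \eqref{eq:RS} when $d=3$. Gallagher's inequality~\cite[Theorem 2]{Gallagher} and orthogonality of characters, each used with the moduli $1$ and $q$, give respectively
\[
 \sum_\psi\int_{-x}^x\Big|\sum_{n\le N}a_n\psi(n)n^{-it}\Big|^2dt\ll(qx+N)\sum_{n\le N}|a_n|^2,\qquad
 \sum_\psi\Big|\sum_{n\le N}a_n\psi(n)\Big|^2\ll(q+N)\sum_{n\le N}|a_n|^2.
\]
Apply the first when $d=3$ and the second when $d=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
The first term in Proposition~\ref{prop:exact} is $O(T)$, by \eqref{eq:RS} and Lemma~\ref{lem:test}(ii). In the second term we have $|X|=|Y|=q^{-1/2}$, and so $P(Y)\ll1$. By \eqref{eq:RS} and \eqref{eq:CI}, it follows that $c_\psi(s,1/2)\ll q^{-1}$ for every $\psi$, including $\psi=1$.

Put $W(t)=1+|t|/U$. By the Cauchy--Schwarz inequality, the second term is $\ll q^{-1}(I_1I_2)^{1/2}$, where
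\begin{align*}
 I_1&=\int_\bbR\sum_\psi|L(1/2+it,\phi\times\psi)|^2\,W(t)^{-2}dt,\\
 I_2&=\int_\bbR\sum_\psi|L(1/2+it,\psi)|^2\,|\wt G(1/2+it,\delta_\psi)|^2\,W(t)^2dt.
\end{align*}
The first bound of Lemma~\ref{lem:means}, applied with $x=U,2U,4U,\dots$, gives $I_1\ll(qU)^{3/2+\ve}$. The second gives $\sum_\psi|L(1/2+it,\psi)|^2\ll qU^{1/2}(qU)^\ve W(t)$, so $I_2\ll qU^{3/2}(qU)^\ve$ by Lemma~\ref{lem:G}(ii). Since $U^{3/2}=T$, we conclude that
\[
 \cM(1/2)\ll T+q^{1/4}U^{3/2}(qU)^\ve\ll q^{1/4}T(qT)^\ve.\qedhere
\]
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:completion}

If $t_j$ is real and $|t_j|\ge T_0$, take $T=|t_j|$, so that $h(t_j)\gg T^{-1/3}$ by Lemma~\ref{lem:test}(i). Otherwise take $T=T_0$. Then $h$ is a fixed positive continuous function and $t_j$ lies in a fixed compact subset of $\mathcal T$, so $h(t_j)\gg1$. In both cases we keep a single term of $\cM(1/2)$. Lemma~\ref{lem:positive}, \eqref{eq:weights} and Proposition~\ref{prop:moment} give
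\[
 0\le L(1/2,\phi\times u_j\times\chi)\le\frac{\cM(1/2)}{\omega_jh(t_j)}\ll q^{5/4}T^{4/3}(qT)^\ve.
\]
This is the first assertion.

For the second, we must pass from an integral to a point value and allow for the zero of $\omega(t)$ at $t=0$. Put
\[
 Z(s)=\frac{s-1/2}{s+1/2}L(s,\phi\times\chi),\qquad B(t)=q^{5/8+\ve}(1+|t|)^{2/3+\ve}.
\]
Since $\zeta(1+2it)\ll|t|^{-1}+\log(2+|t|)$, we have $\omega(t)\gg q^{-1}(1+|t|)^{-\ve}\,t^2/(1+t^2)$. Given a real number $t_0$, take $T=\max(|t_0|,T_0)$ and keep only the integral over $|t-t_0|\le1$ in $\cM(1/2)$. The same argument yields
\[
 \int_{t_0-1}^{t_0+1}|Z(1/2+it)|^2dt\ll B(t_0)^2\qquad\text{for all }t_0\in\bbR.
\]
Let $s_0=1/2+\ve+it_0$. By Cauchy's formula,
\[
 Z(s_0)=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(1/2)}\Big)Z(s)\frac{e^{(s-s_0)^2}}{s-s_0}ds
 \ll1+\int_\bbR|Z(1/2+it)|e^{-(t-t_0)^2}dt\ll B(t_0).
\]
Hence $L(1/2+\ve+it,\phi\times\chi)\ll B(t)$ for all real $t$. The functional equation, which has conductor $q^3$, then gives $L(1/2-\ve+it,\phi\times\chi)\ll(q(1+|t|))^{3\ve}B(t)$. The Phragm\'en--Lindel\"of principle between these two lines proves the second assertion of Theorem~\ref{thm:main}.\qed

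\begin{remark}
For Huang's exponent, \eqref{eq:CI} can be replaced by Heath-Brown's bound $L(1/2+it,\psi)\ll(q(1+|t|))^{3/16+\ve}$ from~\cite{HB}. Indeed, orthogonality and Hasse's bound $E(a)\ll q^{1/2}$ give $\sum_{\psi\ne1}|g(\psi)/q|^2\ll q$. If the factor $|g(\psi)/q|^2$ is kept inside $I_2$, we get $I_2\ll qU(qU)^{3/8+\ve}$, and therefore $\cM(1/2)\ll q^{7/16}T(qT)^\ve$. This yields $\theta=1/16$, which still exceeds $(35-\sqrt{1057})/56$.
\end{remark}

\end{document}
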